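\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\hl}{hl}

\begin{document}
\title{Density thresholds for the partial Equality Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnevale and Cavaleri proved that a finitely generated group has solvable Word Problem as soon as its Equality Problem is solvable on $S\times S$ for a generic set of words $S$. We determine how far the assumptions can be relaxed. If the algorithm may err outside $S\times S$, the largest possible lower density of $S$ is exactly $1/\kappa$, where $\kappa$ is the least order of a finite normal subgroup whose quotient has solvable Word Problem. If the algorithm never errs, $S$ may even be negligible: a polynomially decaying density suffices in groups without non-trivial finite normal subgroups, and a subexponentially decaying one in groups that are not inner amenable. Both rates are optimal, already for finitely presented groups.
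\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Novikov and Boone, the \emph{Word Problem (WP)} of a finitely presented group can be unsolvable. The classical examples nevertheless admit algorithms which settle almost all inputs \cite{KMSS}. Looking for a more robust kind of unsolvability, Myasnikov and Osin \cite{MO} considered the \emph{Equality Problem (EP)} on squares $S\times S$, where $S$ is a set of words in the generators. They constructed computably presented groups in which it is solvable only for exponentially negligible $S$. Cavaleri \cite{Cav} then showed that, in a computably presented amenable group, solvability of the EP for a generic $S$ implies solvability of the whole WP. Carnevale and Cavaleri \cite{CC} proved this for all finitely generated groups, and for all Upper Banach generic (UB-generic) sets $S$.

The proof in \cite{CC} rests on two facts: every word lies in $S^{-1}S$, and the algorithm can be trusted whenever it stops, even outside $S\times S$. In this article we find out what happens without them. The relevant definitions are collected in Section~\ref{notation}.

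Let us say that the EP is \emph{weakly solvable} on $S\times S$ if some partial algorithm gives the right answer on every pair in $S\times S$, while elsewhere it may run forever or give wrong answers. For a finitely generated group $\Gamma$ we set
\[
\kappa(\Gamma):=\min\{|K| : K\lhd\Gamma \text{ is finite and } \Gamma/K \text{ has solvable WP}\},
\]
with $\min\emptyset=\infty$ and $1/\infty=0$. Our first main result, proved in Section~\ref{sec:weak}, gives the optimal density for every group.

\begin{theor}\label{thA}
Let $\Gamma$ be a group generated by a finite set $X$. Among the sets $S\subset\F$ such that the EP of $\Gamma$ is weakly solvable on $S\times S$, the maximum of the lower density is exactly $1/\kappa(\Gamma)$.

In particular, weak solvability for a set of lower density greater than $1/2$ implies that $\Gamma$ has solvable WP. If $\Gamma$ is computably presented, or has no non-trivial finite normal subgroup, any positive lower density suffices.
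\end{theor}

Thus the maximum does not depend on $X$. All the values $1,\frac12,\frac13,\dots,0$ occur (Remark~\ref{rem:values}), so the constant $1/2$ cannot be lowered. Weak solvability is close to the coarse computability of equivalence relations studied in \cite{CCH}, and our maximum is an analogue of the coarse computability bound of \cite{HJMS}. For the WP itself that bound carries no information, since the WP of every finitely generated group is coarsely computable \cite{JSch}.

We then return to algorithms which never err, as in \cite{CC}, and show that $S$ may be taken negligible. We measure it by the quantities underlying the Upper Banach density of \cite{CC}, namely
\[
\mu_n(S):=\max_{\omega\in\F}\frac{|S\cap\omega B_n|}{|B_n|}\ \geq\ \frac{|S\cap B_n|}{|B_n|}.
\]
The next two theorems are proved in Section~\ref{sec:sparse}.

\begin{theor}\label{thB}
Let $\Gamma$ be a group generated by a finite set $X$, without non-trivial finite normal subgroups. Suppose that the EP is solvable on $S\times S$ and that, for some $D>0$, we have $\mu_n(S)\geq n^{-D}$ for infinitely many $n$. Then $\Gamma$ has solvable WP.
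\end{theor}

Following Effros \cite{Eff}, we call $\Gamma$ \emph{inner amenable} if $\Gamma\setminus\{1\}$ carries a conjugation invariant mean. The \emph{inner radical} $\mathscr I(\Gamma)$ of Tucker-Drob \cite{TD} is generated by the normal subgroups $N$ which carry a mean invariant under translation by $N$ and conjugation by $\Gamma$. It is contained in the amenable radical.

\begin{theor}\label{thC}
Let $\Gamma$ be a group generated by a finite set $X$. Suppose that the EP is solvable on $S\times S$ and that $\limsup_n\mu_n(S)^{1/n}=1$, as is the case when $S$ is not exponentially negligible. Then the WP is solvable on the set of words representing elements outside $\mathscr I(\Gamma)$. Moreover, $\Gamma$ has solvable WP in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is not inner amenable;
\item $\Gamma$ is computably presented and $\mathscr I(\Gamma)=1$.
\end{enumerate}
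\end{theor}

Theorem~\ref{thB} and Theorem~\ref{thC}(1) make no assumption on presentations. The former applies to all torsion-free groups. The latter applies to all acylindrically hyperbolic groups without non-trivial finite normal subgroups \cite{DGO}, such as $G*\Z$ with $G\neq1$. Taking $G$ finitely presented with unsolvable WP, we obtain finitely presented groups with the property of the examples of \cite{MO} recalled above. In Theorem~\ref{thC}(2) computable presentability cannot be omitted (Remark~\ref{rem:radical}).

One would like to drop the algebraic hypotheses from these two theorems, or to allow a faster decay. In Section~\ref{sec:sharp} we prove that neither is possible, even for finitely presented groups.

\begin{theor}\label{thD}
Let $\phi\colon\mathbb N\to\mathbb N$ be computable, non-decreasing and unbounded. There are finitely presented groups $\Gamma_1,\Gamma_2,\Gamma_3$ with unsolvable WP and with the following properties.
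\begin{enumerate}
\item The EP of $\Gamma_1$ is solvable on a set $S\times S$ with $|S\cap B_n|/|B_n|\geq1/\phi(n)$ for infinitely many $n$.
\item The group $\Gamma_2$ has no non-trivial finite normal subgroup, and its EP is solvable on a set $S\times S$ with $|S\cap B_n|/|B_n|\geq n^{-\phi(n)}$ for infinitely many $n$.
\item The group $\Gamma_3$ is not inner amenable and, for each $\lambda\in(0,1)$, its EP is solvable on a set $S\times S$ with $|S\cap B_n|/|B_n|\geq\lambda^n$ for all large $n$.
\end{enumerate}
\end{theor}

Theorems~\ref{thA}, \ref{thB} and~\ref{thC} share one idea. If a group and one of its quotients induce the same equality relation on a large set of words, then the kernel must be small. Depending on the size of the set, it is finite, or locally virtually nilpotent, or contained in the inner radical. Section~\ref{sec:dens} is devoted to this principle, which involves no computability.

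\subsection{Notation and preliminaries}\label{notation}
We write $\F$ for the free group on the finite generating set $X$ of $\Gamma$, and $\pi\colon\F\to\Gamma$ for the projection. As cyclic groups have solvable WP, we assume $d:=|X|\geq2$, and we put $\alpha:=2d-1$. The balls of radius $n$ in $\F$ and in $\Gamma$ are $B_n$ and $B_n(\Gamma)$. The words of even length form the subgroup $\F^+$, and $\ncl\omega$ is the normal closure of $\omega$ in $\F$.

The \emph{lower} and \emph{upper densities} of $S\subset\F$ are the lower and upper limits of $|S\cap B_n|/|B_n|$. The set $S$ is \emph{generic} if this ratio tends to $1$, and \emph{(exponentially) negligible} if it tends to $0$ (exponentially fast). It is \emph{UB-generic} if $\limsup_n\mu_n(S)=1$.

The EP is \emph{solvable on} $S\times S$ if there is a partial algorithm which stops on all of $S\times S$ and which, whenever it stops on a pair $(u,v)$, correctly decides whether $\pi(u)=\pi(v)$. Solvability of the WP on a subset of $\F$ is defined in the same way. The group $\Gamma$ is \emph{computably presented} if $\ker\pi$ is computably enumerable (c.e.). We fix a non-computable c.e.\ set $\mathcal K$ of positive integers.

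We will use the following known facts.
\begin{itemize}
\item[(F1)] Let $M\leq J\leq\F$ with $[J:M]<\infty$. Being a finite union of cosets, $J$ is computable from $M$, and it is c.e.\ if $M$ is. If $J$ is computable and $M$ is c.e., then $M$ is computable.
\item[(F2)] Let $H$ be generated by a finite symmetric set $E\ni1$. If $H$ is not virtually nilpotent, then $\inf_{r\geq1}|E^r|/r^k>0$ for every $k$; this is Gromov's theorem \cite{Gro} in the form of \cite{vdDW}. If $H$ is virtually nilpotent, the same holds when $k$ is the Hirsch length $\hl(H)$ \cite{Bass}. In this case $H$ has solvable WP, and its subgroups of Hirsch length $\hl(H)$ have finite index.
\item[(F3)] An action of a group on a set has an invariant mean if and only if it has almost invariant finitely supported probability measures in $\ell^1$, if and only if it has almost invariant unit vectors in $\ell^2$; see \cite{Bar}. If a subgroup of finite index has an invariant mean then, by averaging, so does the group.
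\item[(F4)] Hall's group $\mathcal H$ \cite{Hall} is generated by $a$ and $t$, subject to the commutators $z_i:=[a,t^iat^{-i}]$, $i\geq1$, being central. The $z_i$ are a basis of a free abelian group, and the quotient by it is $\Z\wr\Z$. By collecting the conjugates of $a$, a word of length at most $n$ which is trivial in $\Z\wr\Z$ can be effectively rewritten as $\prod_{i\leq n}z_i^{c_i}$ with $|c_i|\leq n^2$.
\end{itemize}

\section{Densities and normal subgroups}\label{sec:dens}

In this section $1\neq Q\leq M$ are normal subgroups of $\F$. We put $G:=\F/Q$ and $N:=M/Q$. We let $G^+$ be the image of $\F^+$ in $G$, and $N^+:=N\cap G^+$; these have index at most $2$ in $G$ and in $N$. Equality modulo $Q$ and equality modulo $M$ agree on a set $A$ exactly when $A^{-1}A\cap M\subset Q$. Accordingly we define
\[
\beta_n(Q,M):=\max\left\{\frac{|A|}{|B_n|}: A\subset B_n,\ A^{-1}A\cap M\subset Q\right\}.
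\]

\begin{propo}\label{key}
Write $\beta_n=\beta_n(Q,M)$.
\begin{enumerate}
\item We have $\limsup_n\beta_n\leq1/|N^+|$.
\item Suppose that $N$ is the normal closure in $G$ of a finite set, and that $\beta_n\geq n^{-D}$ for infinitely many $n$, where $D>0$. Then $N$ is finitely generated and virtually nilpotent, and $\hl(N)\leq8D$.
\item If $\limsup_n\beta_n^{1/n}=1$, then $N$ carries a mean which is invariant under right translation by $N$ and conjugation by $G$.
\end{enumerate}
\end{propo}

For the proof we need subwords which can be exchanged without changing the length of a word or creating cancellations.

\begin{lemma}\label{pad}
For every finite $Y\subset G^+$ there are a letter $x\in X$ and reduced words $r_g$, $g\in Y$, all of the same length, such that $r_g$ represents $g$ and begins and ends with $x$.
\end{lemma}

\begin{proof}
Choose a non-trivial $\varrho\in Q$, a letter $x$ with $\varrho\notin\langle x\rangle$, and representatives $w_g\in\F^+$. The word $x^a\varrho x^{-a}\,w_g\,x^{-b}\varrho x^b$ represents $g$. For all large $a$ and $b$, its reduction cancels only letters $x^{\pm1}$. The reduced form then begins and ends with $x$ and has length $2a+2b+c_g$, where $c_g$ is even and does not depend on $a,b$. Choosing $a$ and $b$ for each $g$, we can make these lengths equal.
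\end{proof}

Fix a finite symmetric generating set $E_0\ni1$ of $G^+$. Let $E\ni1$ be a finite symmetric subset of $N^+$, to be specified later, and apply the lemma to $E_0\cup E$. The words $r_gr_h$, with $(g,h)\in E_0\times E$, are reduced, pairwise distinct and of a common length $\ell$. We call them \emph{special}.

Cut each reduced word, from the left, into blocks of length $\ell$ and a shorter remainder. Two words lie in the same \emph{cell} if they have the same length, have special blocks in the same positions, and agree outside these blocks. The cells partition each ball $B_n$. A cell of \emph{dimension} $m$, that is, with $m$ special blocks, consists of the words
\begin{equation}\label{cell}
p_0\,r_{g_1}r_{h_1}\,p_1\cdots p_{m-1}\,r_{g_m}r_{h_m}\,p_m ,
\end{equation}
where the $p_i$ are fixed and the pairs $(g_i,h_i)$ range freely over $E_0\times E$.

\begin{lemma}\label{many}
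There is $c>0$ such that the proportion of $B_n$ lying in cells of dimension less than $cn$ is $O(e^{-cn})$.
\end{lemma}

\begin{proof}
Generate a uniform reduced word of length $n'$ letter by letter. Given the first $2j-2$ blocks, the next one ends in a letter other than $x^{-1}$ with probability at least $2/3$. When this happens, block $2j$ equals $r_1r_1$ with probability $\alpha^{-\ell}$. So the number of special blocks stochastically dominates a binomial variable with parameters $\lfloor n'/2\ell\rfloor$ and $\frac23\alpha^{-\ell}$. Chernoff's bound deals with the lengths $n'\geq n/2$, and the shorter words form an exponentially small part of $B_n$.
\end{proof}

Let $\Sigma$ be the family of permutations of $N$ given by
\[
y\mapsto h^{-1}g^{-1}y\,g\,h',\qquad (g,h,h')\in E_0\times E\times E,
\]
counted with multiplicity. It contains the identity, the conjugations by $E_0$ and the right translations by $E$. Permutations act isometrically on $\ell^2(N)$ by push-forward; we denote the norm by $\|\cdot\|$. Put
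\[
Pf:=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\sigma f,\qquad \eta(f):=\max_{\sigma\in\Sigma}\|\sigma f-f\|.
\]
Expanding the squares, and using that $\Sigma$ contains the identity, we get
\begin{equation}\label{variance}
\|f\|^2-\|Pf\|^2=\frac1{2|\Sigma|^2}\sum_{\sigma,\sigma'\in\Sigma}\|\sigma f-\sigma'f\|^2\geq\frac{\eta(f)^2}{|\Sigma|^2}.
\end{equation}

\begin{lemma}\label{onecell}
Suppose that $A^{-1}A\cap M\subset Q$, and let $\theta$ be the proportion of a cell of dimension $m\geq1$ which lies in $A$. Then
\[
\theta\leq1/|E|\qquad\text{and}\qquad\theta^2\leq\|f_m\|,
\]
where $f_0$ is the point mass at $1$ and $f_j=\tau_jPf_{j-1}$ for some permutations $\tau_j$ of $N$.
\end{lemma}

\begin{proof}
Two words \eqref{cell} which differ only in $h_1$ are congruent modulo $M$ but not modulo $Q$, so at most one of them is in $A$. This gives the first bound.

Now let $u$ be uniform in the cell, and obtain $u'$ from $u$ by keeping the $g_i$ and replacing the $h_i$ with independent uniform $h_i'\in E$. Given the $g_i$, the words $u$ and $u'$ are independent and equally distributed. Also $u^{-1}u'\in M$. By Cauchy--Schwarz and the assumption on $A$,
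\[
\theta^2\leq\Pr(u,u'\in A)\leq\Pr(u^{-1}u'\in Q).
\]
Follow the element $v^{-1}v'Q\in N$ as $v$ and $v'$ run through corresponding initial products in \eqref{cell}. It starts at $1$. Each special block applies to it an independent uniform member of $\Sigma$, and $p_j$ applies a fixed conjugation $\tau_j$. Hence $u^{-1}u'Q$ has law $f_m$, and $\theta^2\leq f_m(1)\leq\|f_m\|$.
\end{proof}

In part (2) below, the passage from growth to decay adapts the standard proof of Nash inequalities on groups (see \cite{VSC}), and the chain of subgroups is used as by Milnor \cite{Mil}.

\begin{proof}[Proof of Proposition~\ref{key}]
(1) Lemmas~\ref{many} and~\ref{onecell} give $\limsup_n\beta_n\leq1/|E|$. Let $E$ exhaust $N^+$.

(3) Suppose that there is no such mean. The right translations by $N^+$ and the conjugations by $G^+$ generate a subgroup of finite index in the group of permutations under consideration. By (F3), this subgroup has no almost invariant unit vectors in $\ell^2(N)$. So, if $E$ is large enough, there is $\varepsilon>0$ with $\eta(f)\geq\varepsilon\|f\|$ for all $f$. By \eqref{variance} we have $\|P\|<1$. Since $\|f_m\|\leq\|P\|^m$, Lemmas~\ref{many} and~\ref{onecell} show that $\beta_n$ decays exponentially.

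(2) Let $V_r$ be the finite set of those $h\in N^+$ such that right translation by $h$ is a product of at most $r$ members of $\Sigma$. Then $E\subset V_1$, $V_rV_s\subset V_{r+s}$, and $g^{-1}V_rg\subset V_{r+2}$ for $g\in E_0$. We claim that, for every choice of $E$ and every $k\geq1$,
\begin{equation}\label{claim}
\inf_{r\geq1}|V_r|/r^k>0\quad\Longrightarrow\quad k\leq8D.
\end{equation}

Let $f$ be a probability measure on $N$ and put $q:=\|f\|^2\leq1$. By the growth assumption we can choose $r\leq Cq^{-1/k}$ with $|V_r|\geq4/q$, where $C$ does not depend on $f$. The average $f'$ of the right translates of $f$ by $V_r$ is a probability measure bounded by $1/|V_r|$, so $\|f'\|\leq\sqrt q/2$. Therefore $r\eta(f)\geq\|f-f'\|\geq\sqrt q/2$. By \eqref{variance} there is a constant $c'>0$ with
\[
\|Pf\|^2\leq q\,(1-c'q^{2/k}).
\]
As $(1-s)^{-2/k}\geq1+2s/k$ for $0\leq s<1$, the numbers $q_j:=\|f_j\|^2$ satisfy $q_{j+1}^{-2/k}\geq q_j^{-2/k}+2c'/k$. Hence $q_m=O(m^{-k/2})$, uniformly over the cells. Lemmas~\ref{many} and~\ref{onecell} give $\beta_n=O(n^{-k/8})$, and \eqref{claim} follows.

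The group $N\rtimes G$ is finitely generated, hence so is its finite index subgroup $N^+\rtimes G^+$. We may thus choose $E$ so that its $G^+$-conjugates generate $N^+$. Let $H_j$ be generated by the elements $g^{-1}hg$ with $h\in E$ and $g\in E_0^j$. Suppose that the chain $H_0\leq H_1\leq\cdots$ is strictly increasing, and pick $h_j\in V_{2j+1}\cap(H_j\setminus H_{j-1})$ for $j\geq1$. The $2^j$ products $h_1^{\epsilon_1}\cdots h_j^{\epsilon_j}$, with $\epsilon_i\in\{0,1\}$, are distinct and lie in $V_{j(j+2)}$. So $|V_r|$ grows faster than every polynomial, against \eqref{claim}.

Thus $H_j=H_{j+1}$ for some $j$. This subgroup is normalized by $E_0$, so it equals $N^+$, which is therefore finitely generated. Now take for $E$ a generating set of $N^+$. Since $E^r\subset V_r$, it follows from \eqref{claim} and (F2) that $N^+$ is virtually nilpotent of Hirsch length at most $8D$. The same then holds for $N$.
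\end{proof}

\section{Weak solvability of the Equality Problem}\label{sec:weak}

An algorithm which may err does not certify a single relation of $\Gamma$. We will instead consider all the groups for which it is correct on a dense set. When $\kappa(\Gamma)$ is large, we will find many such groups which are nearly independent of each other, and Proposition~\ref{key} will bound the density.

We identify subsets of $\F$ and of $\F^2$ with binary sequences. For an oracle $\Omega$, a \emph{$\Pi^0_1(\Omega)$ class} is the set of infinite paths through an $\Omega$-computable binary tree, and $\Omega\oplus Y$ is the join of two oracles. We need the cone avoidance theorem of Jockusch and Soare \cite{JSoa}, whose short proof we recall.

\begin{lemma}\label{cone}
Suppose that $\Omega$ computes no member of a countable family $\mathcal C$ of sets, and let $\mathcal P$ be a non-empty $\Pi^0_1(\Omega)$ class. Then there is $Y\in\mathcal P$ such that $\Omega\oplus Y$ computes no member of $\mathcal C$.
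\end{lemma}

\begin{proof}
Fix $C\in\mathcal C$ and an oracle machine $\Psi$. For each $n$, the $Y\in\mathcal P$ for which $\Psi^{\Omega\oplus Y}(n)$ does not stop with output $C(n)$ form a $\Pi^0_1(\Omega)$ class. One of these classes is non-empty. Otherwise, by compactness, $\Omega$ would compute $C(n)$ by searching for a level of the tree on which all nodes give the same output on input $n$. Replace $\mathcal P$ with this non-empty class, and repeat for all pairs $(C,\Psi)$. Any point in the intersection of the resulting decreasing sequence of compact sets will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
We write $\kappa=\kappa(\Gamma)$.

\emph{Step 1: the value $1/\kappa$ is attained.} This is clear for $\kappa=1$ and $\kappa=\infty$. Otherwise $\ker\pi\neq1$. Let $K$ realize $\kappa$, and put $M:=\pi^{-1}(K)$. The subgroup $M\cap\F^+$ is computable, hence so is $(M\cap\F^+)\ker\pi$, by (F1). By the minimality of $K$, the latter equals $M$. Thus $N^+=K$ when Proposition~\ref{key} is applied to $\ker\pi\leq M$.

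Partition $\Gamma$ into $\kappa$ transversals of $K$. Their preimages partition $\F$, and each has upper density at most $1/\kappa$ by Proposition~\ref{key}(1). So each has density exactly $1/\kappa$. If $S$ is one of them, the algorithm deciding equality in $\Gamma/K$ is correct for $\Gamma$ on $S\times S$.

\emph{Step 2: the groups which fit the algorithm.} Suppose now that the EP is weakly solvable on $S\times S$, and that the lower density of $S$ exceeds a rational number $\delta>0$. Fix an integer $k$ with $2\leq k\leq\kappa$. It is enough to prove that $\delta\leq1/k$.

Put $R:=\ker\pi\cap\F^+$. By also comparing the parities of the lengths, we get a partial algorithm $\mathcal A$ which decides correctly, for $u,v\in S$, whether $u^{-1}v\in R$. Let $\mathcal C$ be the countable family of normal subgroups $J\geq R$ of $\F$ with $[J:R]<k$. No such $J$ is computable, for otherwise $J\ker\pi$ would be a computable normal subgroup containing $\ker\pi$ with index less than $\kappa$. In particular $R\neq1$, and we fix a non-trivial $\varrho\in R$. Call an oracle \emph{admissible} if it computes no member of $\mathcal C$.

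Consider the subsets of $\F^2$ which contain all pairs accepted by $\mathcal A$ and no pair rejected by $\mathcal A$. They form a non-empty $\Pi^0_1(\emptyset)$ class, so by Lemma~\ref{cone} one of them, say $T$, is admissible. Fix $n_0$ such that $|S\cap B_n|\geq\delta|B_n|$ for $n\geq n_0$. Let $\mathcal P$ be the set of normal subgroups $M$ of $\F$, with $\varrho\in M\leq\F^+$, such that for every $n\geq n_0$ there is $A\subset B_n$ satisfying
\begin{equation}\label{fit}
|A|\geq\delta|B_n|,\qquad (u,v)\in T\iff u^{-1}v\in M\quad\text{for all }u,v\in A.
\end{equation}
For each $n$ this is a finite condition on $M$ and $T$. Hence $\mathcal P$ is a $\Pi^0_1(T)$ class, and it contains $R$.

\emph{Step 3: independent members of $\mathcal P$.} We construct $M_1,M_2,\ldots\in\mathcal P$ such that each oracle $\Omega_j:=T\oplus M_1\oplus\cdots\oplus M_j$ is admissible and, for every non-empty finite set $I$ of indices,
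\begin{equation}\label{indep}
\max_{i\in I}\,[M_i:M_I]\geq k^{|I|-1},\qquad\text{where } M_I:=\bigcap_{i\in I}M_i .
\end{equation}
Suppose that $M_1,\dots,M_j$ have been chosen, where $j\geq0$. For $\emptyset\neq I\subset\{1,\dots,j\}$, consider the following condition on a normal subgroup $M$:
\begin{equation}\label{alt}
[M:M\cap M_I]\geq k^{|I|}\qquad\text{or}\qquad[M_I:M\cap M_I]\geq k.
\end{equation}
It holds for $M=R$. Indeed, if $[R:R\cap M_I]$ is finite, then $RM_I$ contains $M_I$ with finite index, so it is computable from $\Omega_j$. By admissibility $RM_I\notin\mathcal C$, and hence $[M_I:R\cap M_I]=[RM_I:R]\geq k$.

Each inequality in \eqref{alt} is witnessed by the membership or non-membership in $M$ of finitely many words. So there is $t$ such that \eqref{alt} holds, for all these $I$, whenever $M\cap B_t=R\cap B_t$. The members of $\mathcal P$ with this property form a $\Pi^0_1(\Omega_j)$ class containing $R$. By Lemma~\ref{cone} we can choose $M_{j+1}$ in this class so that $\Omega_{j+1}$ is admissible.

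It remains to check \eqref{indep} for $I\cup\{j+1\}$, the case of a singleton being trivial. If the first alternative in \eqref{alt} holds for $M_{j+1}$, we take $i=j+1$. If the second holds, we take the index $i$ which realizes \eqref{indep} for $I$, and multiply the indices.

\emph{Step 4: counting.} Let $A_{i,n}\subset B_n$ satisfy \eqref{fit} for $M_i$. On $\bigcap_{i\in I}A_{i,n}$, equality modulo any one of the $M_i$ with $i\in I$ coincides with $T$, hence with equality modulo $M_I$. As $\varrho\in M_I$ and $M_i\leq\F^+$, Proposition~\ref{key}(1) and \eqref{indep} yield
\[
\limsup_{n\to\infty}\frac{|\bigcap_{i\in I}A_{i,n}|}{|B_n|}\leq k^{1-|I|}.
\]
Let $j\geq l\geq1$. The average of the characteristic functions of $A_{1,n},\dots,A_{j,n}$ has mean at least $\delta$ on $B_n$. Jensen's inequality for its $l$-th power gives
\[
\delta^l\leq\frac1{j^l}\sum_{i_1,\dots,i_l\leq j}\frac{|A_{i_1,n}\cap\cdots\cap A_{i_l,n}|}{|B_n|}.
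\]
The proportion of tuples with a repeated index is at most $l^2/j$. Letting $n\to\infty$ we find $\delta^l\leq k^{1-l}+l^2/j$. Letting $j\to\infty$, taking $l$-th roots, and letting $l\to\infty$, we conclude that $\delta\leq1/k$.

The last assertions of the theorem follow, since $\kappa\in\{1,\infty\}$ if $\Gamma$ has no non-trivial finite normal subgroup or, by (F1), if it is computably presented.
\end{proof}

\begin{remark}\label{rem:values}
Every integer $k\geq2$ is a value of $\kappa$. Let $\chi\colon\mathbb N\to\{0,1\}$ be non-computable, and let $\Gamma$ be the quotient of $\mathcal H$ by the relations $z_1^k=1$ and $z_i=z_1^{\chi(i)}$ for $i\geq2$. Then $z_1$ has order $k$, and $\Gamma/\langle z_1\rangle=\Z\wr\Z$ has solvable WP. On the other hand, the WP of any quotient in which $z_1$ survives computes $\chi$. So $\kappa(\Gamma)=k$.
\end{remark}

\begin{remark}
In Theorem~\ref{thA} lower density cannot be replaced with upper density or with Upper Banach density, because the length of a word can carry information. For $j\geq1$ put
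\[
m_j:=2^{4^j},\qquad c_j:=\sum_{i\in\mathcal K,\ i\leq j}2^{i-1},\qquad n_j:=2^{c_j}m_j.
\]
The group $\mathcal H/\langle z_{m_j}:j\in\mathcal K\rangle$ is computably presented with unsolvable WP. The set $S:=\bigcup_j\{\omega:n_j\leq|\omega|<2n_j\}$ has upper density $1$. For $u,v\in S$, the length of the longer word determines its index $j$ and the set $\mathcal K\cap[1,j]$. Since $|u^{-1}v|<4n_j<m_{j+1}$, this is enough to decide equality by (F4).
\end{remark}

\section{Equality Problem on negligible sets}\label{sec:sparse}

In this section $\mathcal A$ is an algorithm solving the EP of $\Gamma$ on $S\times S$, so it never errs. We put $R:=\ker\pi$, and we may assume that $R\neq1$. Let $Q$ be the normal closure of a fixed non-trivial element of $R$ together with all words $u^{-1}v$ such that $\mathcal A$ declares $u$ and $v$ equal. Let $W$ be the set of words $u^{-1}v$ such that $\mathcal A$ declares them different. Then $Q$ and $W$ are c.e., and
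\[
1\neq Q\leq R,\qquad W\cap R=\emptyset,\qquad S^{-1}S\subset Q\cup W.
\]
Call a normal subgroup $M\geq Q$ of $\F$ \emph{compatible} if $M\cap W=\emptyset$; for instance, $R$ is compatible. For such an $M$ we have $S^{-1}S\cap M\subset Q$. Considering the sets $\omega^{-1}S\cap B_n$, we see that
\begin{equation}\label{link}
\mu_n(S)\leq\beta_n(Q',M)\qquad\text{whenever $Q'\leq M$ are both compatible.}
\end{equation}
As in Kuznetsov's solution of the WP in computably presented simple groups (see \cite[Chapter IV]{LS}), we will recognize non-trivial words by adding them as relations and waiting for a contradiction.

\begin{proof}[Proof of Theorem~\ref{thB}]
Let $Q'\leq M$ be compatible, and suppose that $M$ is \emph{finitely generated over} $Q'$, by which we mean that it is the normal closure of $Q'$ and a finite set. By \eqref{link} and Proposition~\ref{key}(2), the group $M/Q'$ is finitely generated and virtually nilpotent, of Hirsch length at most $8D$. We use this twice.

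We first show that $R$ is c.e. Among the normal subgroups $Q_1\leq R$ which are finitely generated over $Q$, choose one maximizing $\hl(Q_1/Q)$. It is c.e. We claim that
\[
\omega\in R\iff Q_1\ncl\omega/Q_1\text{ is finite}.
\]
If $\omega\in R$, then $Q_1\ncl\omega/Q$ and $Q_1/Q$ have the same Hirsch length, and the index is finite by (F2). Conversely, if the index is finite then $\pi(\omega)$ lies in a finite normal subgroup of $\Gamma$, so it is trivial.

The right-hand side holds exactly when there is a finite set of words containing $\omega$ which is closed, modulo $Q_1$, under products and under conjugation by $X\cup X^{-1}$. This is a c.e.\ condition, so $R$ is c.e.

We now show that $\F\setminus R$ is c.e. Among the compatible subgroups $M$ which are finitely generated over $R$, choose one maximizing $\hl(M/R)$. It is c.e. Since $R$ is c.e.\ and the finitely generated group $M/R$ has solvable WP, the set $M\setminus R$ is c.e.\ as well. We claim that
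\[
\omega\notin R\iff M\ncl\omega\cap W\neq\emptyset\quad\text{or}\quad R\ncl\omega\cap(M\setminus R)\neq\emptyset .
\]
If $\omega\in R$, both intersections are empty. Suppose that $\omega\notin R$ and that the first one is empty. Then $M\ncl\omega$ is compatible, so by maximality it contains $M$ with finite index. The normal subgroup $R\ncl\omega/R$ of $\Gamma$ is non-trivial, hence infinite, and therefore it meets $M/R$ non-trivially. This proves the claim. Its right-hand side is a c.e.\ condition, so $R$ is computable.
\end{proof}

\begin{remark}
The hypothesis on $\Gamma$ matters only when $\mu_n(S)\to0$. Otherwise Proposition~\ref{key}(1) bounds $[M:Q]$ for all compatible $M$. A maximal compatible $M$ is then c.e., and $\omega\notin M$ exactly when $M\ncl\omega$ meets $W$. So $M$ is computable, and by (F1) so are $Q$ and $R$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thC}]
On input $\omega$, search for an element of $W$ in $M:=Q\ncl\omega$. If one is found, then $\omega\notin R$. If none exists, $M$ is compatible. By \eqref{link} and Proposition~\ref{key}(3), the group $M/Q$ then carries a mean invariant under translations and under conjugation by $\F/Q$. Pushing this mean forward to $\pi(M)$, we get $\pi(\omega)\in\mathscr I(\Gamma)$. This proves the first assertion. In case (2) the search succeeds for every $\omega\notin R$, and $R$ is c.e., so the WP is solvable.

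Suppose now that $\Gamma$ is not inner amenable. Then there is a rational $\varepsilon\in(0,1)$ with the following property: if a probability measure $p$ on $\Gamma$ is moved by less than $\varepsilon$ in $\ell^1$ under conjugation by each $x\in X$, then $p(1)>3/4$. Indeed, otherwise we could restrict such measures to $\Gamma\setminus\{1\}$ and normalize them, obtaining a conjugation invariant mean by (F3).

In parallel with the search above we run a second one. It looks for a finitely supported rational probability measure on $\F$ whose image in $\F/Q$ is moved by less than $\varepsilon$, both under conjugation by each $x\in X$ and under right translation by $\omega$. As in Cavaleri's computation of Reiter functions \cite{Cav}, this condition is c.e.: while enumerating $Q$ we merge the words found to be equal, and obtain non-increasing upper bounds for the $\ell^1$-distances which are eventually exact.

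If the first search never succeeds, the second one does, by the mean on $M/Q$ and (F3). If the second succeeds, let $p$ be the image of the measure in $\Gamma$. Push-forward does not increase $\ell^1$-distances, so $p(1)>3/4$. Translation by any non-trivial element therefore moves $p$ by more than $1$, and we conclude that $\pi(\omega)=1$. Thus the two searches together solve the WP.
\end{proof}

\begin{remark}\label{rem:radical}
Without computable presentability, even a trivial amenable radical is not enough in Theorem~\ref{thC}. Let $U$ be the free product of three groups of order two, generated by $\bar a,\bar b,\bar c$. Let $i_1,i_2,\dots$ be a computable enumeration of $\mathcal K$. For $X=\{a,b,c,t\}$ and $s\geq1$, define an epimorphism $\varphi_s\colon\F\to U\wr\langle t\rangle$ by
\[
t\mapsto t,\qquad a\mapsto\bar a,\qquad b\mapsto t^{i_s}\bar b\,t^{-i_s},\qquad c\mapsto t^{-s}\bar c\,t^{s},
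\]
and put $\Gamma:=\F/\bigcap_s\ker\varphi_s$. The amenable radical of $U$ is trivial, hence so are those of $U\wr\Z$ and of the subdirect product $\Gamma$. The word $[t^jat^{-j},b]$ is non-trivial in $\Gamma$ exactly when $j\in\mathcal K$, so the WP is unsolvable.

Let $S$ be the third derived subgroup of $\F$. It is c.e., and it is not exponentially negligible by the Grigorchuk--Cohen criterion \cite{Coh}, since $\F/S$ is amenable. Let $\omega\in S$ and $s>|\omega|$. When $\varphi_s(\omega)$ is evaluated letter by letter, no coordinate receives both a letter $\bar c$ and one of $\bar a,\bar b$. The same computation in $(\langle\bar a,\bar b\rangle\times\langle\bar c\rangle)\wr\Z$ gives the identity, because this group has derived length at most three. Hence $\varphi_s(\omega)=1$. So we can decide whether $\omega\in S$ is trivial by computing $\varphi_s(\omega)$ for $s\leq|\omega|$, and the EP is solvable on $S\times S$.
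\end{remark}

\section{Optimality and finitely presented groups}\label{sec:sharp}

For the first two parts of Theorem~\ref{thD} we confine the unsolvability of the WP to a central subgroup which meets balls in very few elements. This is easy to arrange in quotients of $\mathcal H$, and the next lemma carries it over to finitely presented groups. Embeddings into finitely presented groups which preserve the center are due to Ould Houcine \cite{OH}. We also need control of the quotient and of the distortion, which we get from a variant of Higman's rope trick (see \cite[Chapter IV]{LS}).

We use the following consequence of the main theorem of \cite{BORS}: every finitely generated group with solvable WP is an undistorted subgroup of a finitely presented group with solvable WP.

\begin{lemma}\label{embed}
Let $G$ be a finitely generated, computably presented group, and let $Z$ be a central subgroup such that $G/Z$ has solvable WP. Then $G$ embeds in a finitely presented group $\Gamma$ such that:
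\begin{enumerate}
\item $Z$ is central in $\Gamma$, and $\Gamma/Z$ is infinite with solvable WP;
\item $Z\cap B_n(\Gamma)\subset B_{Cn^2}(G)$ for some constant $C$ and all $n$;
\item if $G$ is torsion-free, then $\Gamma$ has no non-trivial finite normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Take three copies $G_i=\langle Y_i\rangle$ of $G$. Let $\widehat G=G_1G_2G_3$ be their direct product with the three copies of $Z$ identified. The subgroup $G_1G_2$ is computably presented. Let $w_1,w_2,\dots$ be a computable list of its defining relators in $Y_1\cup Y_2$.

Let $\Phi_0$ be free on a copy of $Y_1\cup Y_2$, and put
\[
\Phi:=\Phi_0*\langle y\rangle,\qquad H:=\langle y^iw_iy^{-i}:i\geq1\rangle\leq\Phi .
\]
The subgroups $y^i\Phi_0y^{-i}$ generate their free product, so membership in $H$ can be decided syllable by syllable. Thus the double $L:=\Phi*_H\Phi'$, where $\Phi'$ is a copy of $\Phi$, has solvable WP. It is also torsion-free. Embed $L$ without distortion in a finitely presented group $\Lambda$ with solvable WP. We can then decide membership in $L$, and effectively rewrite its elements in its own generators.

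For $j=2,3$, let $\vartheta_j\colon L\to G_1G_j$ send the generators of $\Phi_0$ to the corresponding elements of $Y_1\cup Y_j$, and kill $y$ and $\Phi'$. This is well defined, since both copies of $H$ are killed. Let $\Gamma$ be the HNN extension of $\Lambda\times\widehat G$ with stable letters $s_2,s_3$ and relations
\begin{equation}\label{hnn}
s_j^{-1}(l,g)s_j=(l,\vartheta_j(l)g),\qquad l\in L,\quad g\in G_{5-j},\quad j=2,3.
\end{equation}
The right-hand side defines an injective homomorphism on $L\times G_{5-j}$, because $G_{5-j}$ commutes with $G_1G_j$.

To see that $\Gamma$ is finitely presented, keep only the following relations: the finitely many of $\Lambda$; the commutators between generators of any two of $\Lambda,G_1,G_2,G_3$; and \eqref{hnn} for the generators of $L$ and of $G_{5-j}$. The relations of $\Lambda$ imply that $y^iw_iy^{-i}$ equals its copy in $\Phi'$. Conjugating this equality by $s_j$, we obtain the relation $w_i=1$ in the letters $Y_1\cup Y_j$. Together with the commutators, these relations define $\widehat G$, and the rest of \eqref{hnn} follows.

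(1) As $Z\subset G_2\cap G_3$, it commutes with $s_2$ and $s_3$, so it is central. The quotient $\Gamma/Z$ is the HNN extension of $\Lambda\times(G/Z)^3$ given by the same formulas. Its base has solvable WP, membership in the associated subgroups is decidable, and the isomorphisms between them are computable. By Britton's lemma it has solvable WP.

(2) Take a word of length at most $n$ representing $z\in Z$. By Britton's lemma we can remove its stable letters by at most $n/2$ replacements of the form $s_j^{\mp1}(l,g)s_j^{\pm1}\mapsto(l,\vartheta_j(l)^{\pm1}g)$. Each leaves the letters from $\Lambda$ unchanged and, as $L$ is undistorted, adds $O(n)$ letters from $\widehat G$. Hence $z=g_1g_2g_3$ with $g_i\in G_i$ of total length $O(n^2)$. Since $\widehat G/Z=(G/Z)^3$, each $g_i$ lies in $Z$. So $z$ has length $O(n^2)$ in $G$.

(3) Elements of finite order are conjugate into the base. Thus a non-trivial finite normal subgroup would contain some $g\neq1$ in $\Lambda\times\widehat G$. The associated subgroups are isomorphic to the torsion-free group $L\times G$, so they do not contain $g$. By Britton's lemma $gs_2^{-1}gs_2$ has infinite order, a contradiction.
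\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
(1) and (2). Choose a computable increasing sequence $(m_j)$ of positive integers growing so fast that $\iota(n):=|\{j:m_j\leq n^3\}|$ satisfies $2^{\iota(n)+1}\leq\phi(n)$ for all large $n$. For (2), let $G$ be obtained from $\mathcal H$ by killing all the $z_i$ except the $z_{m_j}$ with $j\notin\mathcal K$; this group is torsion-free. For (1), kill also the squares of all the $z_i$. In both cases $G$ is computably presented with unsolvable WP.

Let $Z\leq G$ be generated by the $z_i$, and let $\Gamma$ be given by Lemma~\ref{embed}. It has unsolvable WP, and in case (2) it has no non-trivial finite normal subgroup. For large $n$ we have $Z\cap B_{2n}(\Gamma)\subset B_{n^3}(G)$, so by (F4)
\[
|Z\cap B_{2n}(\Gamma)|\leq\psi(n):=
\begin{cases}
2^{\iota(n)}&\text{in case (1)},\\
(2n^6+1)^{\iota(n)}&\text{in case (2)}.
\end{cases}
\]
For large $n$, the number $2\psi(n)$ is at most $\phi(n)$ in case (1), and at most $n^{\phi(n)}$ in case (2).

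Put $M:=\pi^{-1}(Z)$, a computable subgroup of infinite index. We compute finite sets $A_1,A_2,\dots$ successively. At stage $j$ we search for $n\geq j$ and $A_j\subset B_n$ such that:
\begin{itemize}
\item $|A_j|\geq|B_n|/(2\psi(n))$;
\item words of $A_j$ which are congruent modulo $M$ are equal in $\Gamma$;
\item no word of $A_j$ is congruent modulo $M$ to a word of an earlier $A_i$.
\end{itemize}
These conditions are c.e., and they can be met for every large $n$. Indeed, each coset of $M$ is negligible, by Proposition~\ref{key}(1) applied to $M\leq\F$. So the finitely many forbidden cosets cover less than half of $B_n$. In each remaining coset the words of $B_n$ represent at most $\psi(n)$ elements of $\Gamma$, and we keep those representing a most frequent one.

The set $S:=\bigcup_jA_j$ is c.e.\ and has the required size for infinitely many $n$. To solve the EP on $S\times S$, wait until both words have been enumerated into $S$, and then compare them in $\Gamma/Z$.

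(3) Let $G=\langle Y\rangle$ be finitely presented with unsolvable WP, and put $\Gamma_3:=G*\langle t\rangle$ and $X:=Y\cup\{t\}$. This group is not inner amenable \cite{DGO}. Fix $a\in Y$ which is non-trivial in $G$, and an integer $l>3$. There are at least $\alpha^{l-3}$ reduced words $w$ of length $l$ which begin and end with $t$. For each of them choose $\epsilon,\epsilon'\in\{0,1\}$ such that the free product normal form of $\widehat w:=a^\epsilon wa^{\epsilon'}$ begins and ends with a non-trivial element of $G$.

Let $S$ consist of all products $\widehat w_1t\,\widehat w_2t\cdots\widehat w_mt$. Such a word is reduced as written, and $w_1,\dots,w_m$ can be read off from it. Its normal form is the concatenation of those of its factors, which are finitely many. Hence the EP is solvable on $S\times S$ with the help of a finite table. Finally,
\[
|S\cap B_n|\geq\alpha^{(l-3)\lfloor n/(l+3)\rfloor},
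\]
while $|B_n|=O(\alpha^n)$. If $l$ is large enough, the ratio exceeds $\lambda^n$ for all large $n$.
\end{proof}

Theorem~\ref{thA} is exact for each group, whereas the rates in Theorems~\ref{thB} and~\ref{thC} are optimal for the respective classes. The group $\Gamma_2$ has infinite center, which suggests looking for an intermediate rate.

\begin{question}
\emph{Is there $c>0$ such that the conclusion of Theorem~\ref{thB} holds when $\mu_n(S)\geq\exp(-n^c)$ for infinitely many $n$, provided that all non-trivial conjugacy classes of $\Gamma$ are infinite?}
\end{question}

\end{document}
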